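\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\Pot}{\calD^{\mathrm{pot}}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\ev}{\mathrm{ev}}
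\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hook}{\hookrightarrow}
\DeclareMathOperator{\oblv}{oblv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of Kashiwara's Lemma for potent $\calD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Potent $\calD$-modules on a stack are built from circle-equivariant coherent
sheaves on its loop space by inverting the generator $u$ of $H^2(BS^1)$.
Erlikhman and Schefers proved Kashiwara's Lemma for them on linearly scalloped
stacks. We give a short direct proof, valid for every algebraic stack $X$ almost
of finite type with affine diagonal. The main point is that, for a closed
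substack $Z \subset X$, the class $u$ acts by zero on the successive quotients of
the tensor powers of the ideal of the diagonal in $\calL Z \times_{\calL X} \calL Z$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main result}
By Kashiwara's Lemma, a $\calD$-module on a smooth variety that vanishes off a
smooth closed subvariety is the same thing as a $\calD$-module on that subvariety.
Ben-Zvi--Nadler \cite{BZN} and Preygel \cite{Preygel} showed that $2$-periodic
$\calD$-modules on a finite type scheme $X$ can be read off from the derived loop
space $\calL X$ with its circle action: they form the category
\[
  \Pot(X) := \Ind\bigl(\Coh(\calL X)^{tS^1}\bigr).
\]
For a stack, this formula defines the larger category of \emph{potent
$\calD$-modules}, proposed by Ben-Zvi--Nadler and developed by
Erlikhman--Schefers in \cite{ES,ES6FF}. We prove the following, over a field of
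characteristic zero.

\begin{thm}[Kashiwara's Lemma for $\Pot$ (Theorem \ref{thm:main})]
\label{thm:intro}
Suppose that the algebraic stack $X$ is almost of finite type and has affine
diagonal. For every almost finitely presented closed immersion $i: Z \hook X$,
the functor $i_*$ is an equivalence from $\Pot(Z)$ onto the full subcategory
$\Pot_Z(X) \subset \Pot(X)$ of objects that vanish on $X \setminus Z$.
\end{thm}

\begin{rem}
With the additional hypothesis that $X$ is linearly scalloped, this is
\cite[Theorem 1.1]{ES}. The proof there establishes Nisnevich descent for $\Pot$
in order to reduce to quotients by a reductive group $G$, and then works over each
residue field of $G/\!\!/G$. It uses the Jordan decomposition of loops and fixed
point localization to pass to unipotent loops, then passes to formal loops, and
finally, by Preygel's theorem, to crystals. It also invokes two theorems from
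forthcoming work, cited there as [BZCHN2]. None of these steps occurs below, and
we use no result of \cite{ES}, \cite{ES6FF} or \cite{Preygel}.
\end{rem}

\subsection{Motivation}
The Tate construction kills free circle actions. In the smallest case of the
theorem, one can see such an action explicitly.

\begin{exmp}
Let $Z$ be the origin in $X = \mathbb{A}^1$, and put $f = \calL i$. Then
$Z \times_X Z = \Spec k[\varepsilon]$ with $\varepsilon$ in degree $-1$, and base
change gives
\[
  f^*f_*k \simeq \calO\bigl(\calL(Z \times_X Z)\bigr) \simeq k[\varepsilon, d\varepsilon].
\]
The circle acts through the operator $d$, which sends
$\varepsilon(d\varepsilon)^{n-1}$ to $(d\varepsilon)^n$. So the fiber of the counit
$f^*f_*k \to k$ is a free module over chains on $S^1$, and the equivariant
endomorphisms of $k$ and of $f_*k$ agree once $u$ is inverted.
\end{exmp}

The calculation works because $k[\varepsilon]$ is a symmetric algebra. For a
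general closed immersion, a symmetric algebra appears after taking one more
self-intersection, and this turns out to be enough.

\subsection{Outline of proof}

\subsubsection{The ideal of the diagonal}
Let $\delta: \calL Z \to \calL Z \times_{\calL X} \calL Z$ be the diagonal and $J$
its ideal. The self-intersection of $\delta$ is the loop space of
$Z \times_{Z \times_X Z} Z$. By the Hochschild--Kostant--Rosenberg (HKR) theorem,
the latter is a linear stack over $Z$. The loop space of a linear stack is the
linear stack of an \emph{induced} equivariant sheaf, and it follows that $u$ acts
by zero on $\delta^*J$ (Proposition \ref{prop:key}).

\subsubsection{Full faithfulness}
The powers $J^{\otimes n}$ filter the fiber of the counit $f^*f_*F \to F$. The
layers are killed by $u$, and the terms become arbitrarily connective. Hence
every map from this fiber to a bounded complex is $u$-torsion
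(Proposition \ref{prop:ff}).

\subsubsection{Essential surjectivity}
By d\'evissage, a map of equivariant coherent complexes that vanishes off
$\calL Z$ factors through an iterated extension of pushforwards from $\calL Z$.
This forces the image of $i_*$ to generate $\Pot_Z(X)$
(Proposition \ref{prop:gen}).

\subsection{Structure of paper}
Sections \ref{sec:conventions}--\ref{sec:potent} contain notation, elementary
facts and definitions. Section \ref{sec:diagonal} computes $\delta^*J$, and
Section \ref{sec:kashiwara} deduces the theorem.

\subsection{Acknowledgements}
Several ingredients are borrowed. The strategy of filtering by powers of an
ideal, with layers invisible to the Tate construction, goes back to Goodwillie's
proof that periodic cyclic homology is nil-invariant \cite{Goodwillie}; the closest
categorical precedent is \cite{Preygel}. Convergence by connectivity is in the
spirit of Quillen \cite{Quillen}; see \cite{Bhatt} for a related use.
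Lemma \ref{lem:hkr} is the relative form of \cite[Proposition 1.1]{BZN}, with the
same idea of proof, and Lemma \ref{lem:linear} is a linear version of the familiar
formula for the cotangent complex of a mapping stack. The observation that $u$
kills induced objects and the filtration of a coherent sheaf by powers of a
classical ideal both appear in \cite[\S 1.2.3 and \S 6]{ES}. The factorization
argument of \S\ref{ssec:surj} is a standard one from the theory of Verdier
quotients; compare \cite{Neeman}.

\section{Conventions and notation}
\label{sec:conventions}

\subsubsection{}
The ground field $k$ has characteristic zero. Categories are
$\infty$-categories, all constructions are derived, and degrees are
cohomological. We write $\Map$ for mapping spaces, $\Hom$ for mapping complexes,
and $\Sym$ for the free commutative algebra.

\subsubsection{Stacks}
A \emph{stack} is a derived algebraic stack over $k$ with affine diagonal. As in
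\cite{ES}, \emph{almost of finite type} includes quasi-compact. Stacks almost of
finite type are Noetherian and are closed under fiber products. A \emph{closed
immersion} is an affine map given locally by a ring map that is surjective on
$H^0$. We write $Y^{\cl}$ for the classical truncation of $Y$, so that
$\QCoh(Y)^{\heartsuit} = \QCoh(Y^{\cl})^{\heartsuit}$, and
$\Coh(Y) \subset \QCoh(Y)$ for the bounded complexes with coherent cohomology.

We only push forward along affine maps and quasi-compact open immersions. For
these, pushforward is left $t$-exact and satisfies base change and the projection
formula; for affine maps it is $t$-exact \cite[Chapter 3]{GR}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Circle actions}
Let $Y$ be a stack with an $S^1$-action. The category
$\QCoh(Y)^{S^1} = \lim_{BS^1} \QCoh(Y)$ is stable and presentably symmetric
monoidal. The forgetful functor $\oblv$ to $\QCoh(Y)$ is conservative, is
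symmetric monoidal, and preserves limits and colimits; in particular it has a
left adjoint $\ind$. There is a unique $t$-structure for which $\oblv$ is
$t$-exact. Mapping complexes in $\QCoh(Y)^{S^1}$ are the homotopy fixed points of
those in $\QCoh(Y)$, and we denote them by $\Hom^{S^1}$. The full subcategory of
objects with coherent underlying complex is $\Coh(Y)^{S^1}$.

Since a group acts by equivalences, the right adjoint of an equivariant functor
is equivariant. Thus, for an equivariant map $g$, the adjunction $(g^*, g_*)$
lifts to equivariant sheaves, compatibly with $\oblv$. Base change and the
projection formula persist, because $\oblv$ detects isomorphisms.

The generator $u$ of $H^*(BS^1;k) = k[u]$ gives a map $\calO_Y \to \calO_Y[2]$ in
$\QCoh(Y)^{S^1}$, and by tensoring a natural map $u_M: M \to M[2]$ for every
object $M$. Composition with these maps is the action of $u$ on $\Hom^{S^1}$. We
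say that $u$ \emph{kills} $M$ if $u_M \simeq 0$. This property is preserved by
shifts, retracts, direct sums, and tensor products with arbitrary objects.

\begin{lem}
\label{lem:ind}
The functor $\ind$ preserves connective objects, and $u$ kills $\ind(M)$ for
every $M \in \QCoh(Y)$.
\end{lem}

\begin{proof}
A left adjoint of a $t$-exact functor is right $t$-exact. By adjunction, a map
out of $\ind(M)$ is null as soon as its image under $\oblv$ is null. This applies
to $u_{\ind(M)}$, because $u$ restricts to zero along $\mathrm{pt} \to BS^1$.
\end{proof}

\begin{lem}
\label{lem:heart}
Let $Y$ be a stack almost of finite type with an $S^1$-action.
\begin{enumerate}
\item The functor $\oblv$ identifies the heart of $\QCoh(Y)^{S^1}$ with a full
subcategory of $\QCoh(Y)^{\heartsuit}$ that is closed under subquotients. If
$g: Y' \to Y$ is an equivariant closed immersion, then
$N \in \QCoh(Y')^{\heartsuit}$ is equivariant whenever $g_*N$ is.
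\item Every equivariant map from an object $F \in \Coh(Y)^{S^1}$ to an object $M$
of this heart factors through a coherent subsheaf of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An action of $S^1 = B\mathbb{Z}$ on an ordinary category is an automorphism
$\rho$ of its identity functor, and the invariants are the full subcategory on
which $\rho = \id$. In $\QCoh(Y)^{\heartsuit}$, this condition passes to
subquotients by naturality. Finally, $g_*\rho_N = \rho_{g_*N}$, and $g_*$ is
faithful on hearts.

(2) On a classical Noetherian algebraic stack, a quasi-coherent sheaf is the
filtered union of its coherent subsheaves \cite[Proposition 15.4]{LMB}. Those of
$M$ are equivariant by (1). So it suffices to see that $\Hom^{S^1}(F,-)$ commutes
with filtered colimits of objects of the heart. On a Noetherian affine scheme,
$\Hom$ out of a coherent complex has this property, because coherent complexes
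are almost perfect \cite[Proposition 7.2.4.17]{HA}. One obtains $\Hom^{S^1}(F,-)$
from such functors by two totalizations: first over the \v{C}ech nerve of a smooth
affine atlas of $Y$, whose terms are affine, and then over the bar construction
of $S^1$. If $F$ lies in degrees $\le a$, all the complexes involved lie in degrees
$\ge -a$. In any given degree the totalizations are therefore computed by finite
limits, which commute with filtered colimits.
\end{proof}

\subsection{Loop spaces}
The loop space $\calL Y = Y \times_{Y \times Y} Y$ is the stack of maps
$S^1 \to Y$. With its rotation action, it is the right Kan extension of $Y$ along
$\mathrm{pt} \to BS^1$. In other words, $\calL$ is right adjoint to the functor that
forgets a circle action: for a stack $T$ with an $S^1$-action, evaluation at the
base point, $\ev: \calL Y \to Y$, induces an equivalence
\begin{equation}
\label{eq:coinduction}
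  \Map^{S^1}(T, \calL Y) \simeq \Map(T, Y).
\end{equation}
In particular, $\calL$ preserves fiber products, equivariantly.

\begin{lem}
\label{lem:loops}
The functor $\calL$ preserves affine maps. It takes a closed immersion and its
open complement to a closed immersion and its open complement.
\end{lem}

\begin{proof}
For $g: Y' \to Y$, the map $\calL g$ is the composite
\[
  \calL Y' = Y' \times_{Y' \times Y'} Y' \longrightarrow
  Y' \times_{Y' \times Y'} (Y' \times_Y Y') \simeq Y' \times_Y \calL Y
  \longrightarrow \calL Y
\]
of a base change of the diagonal $\Delta_g$ and a base change of $g$. If $g$ is
affine, so is $\Delta_g$. If $g$ is a closed immersion, then $\Delta_g$ is moreover
an isomorphism on classical truncations; if $g$ is an open immersion, then
$\Delta_g$ is an isomorphism. In these two cases, $\calL g$ is thus a closed,
respectively open, immersion with image $\ev^{-1}(Y')$.
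\end{proof}

\section{Potent $\calD$-modules}
\label{sec:potent}

We recall the definitions of \cite[\S 4]{ES}.

\begin{defn}
For a stack $X$ almost of finite type, set
\[
  \Coh(\calL X)^{tS^1} := \Coh(\calL X)^{S^1} \otimes_{k[u]} k[u^{\pm 1}],
  \qquad
  \Pot(X) := \Ind\bigl(\Coh(\calL X)^{tS^1}\bigr).
\]
\end{defn}

Equivalently, $\Pot(X)$ is the category of $k[u^{\pm 1}]$-modules in
$\Ind(\Coh(\calL X)^{S^1})$. Write $\theta F$ for the free module on
$F \in \Coh(\calL X)^{S^1}$. The objects $\theta F$ are compact generators, and by
adjunction
\begin{equation}
\label{eq:tate}
  \Hom(\theta F, \theta G) \simeq \Hom^{S^1}(F,G)[u^{-1}].
\end{equation}
So every map $\theta F \to \theta G$ has the form $u^{-n}\theta(\varphi)$ for some
$\varphi: F \to G[2n]$. It follows that the objects $\theta F$ are closed under
cofibers, and hence that every compact object of $\Pot(X)$ is a retract of one
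of them.

\subsection{Potent $\calD$-modules with support}
For the rest of the paper, $i: Z \hook X$ is as in Theorem \ref{thm:intro}, and
$j: U \hook X$ is its open complement. By Lemma \ref{lem:loops},
\[
  f := \calL i: \calL Z \to \calL X
  \qquad \text{and} \qquad
  h := \calL j: \calL U \to \calL X
\]
are complementary closed and open immersions of stacks almost of finite type.
The equivariant functors $f_*$ and $h^! = h^*$ preserve coherent
complexes.\footnote{It is immaterial whether $\Coh$ is viewed inside $\QCoh$ or
$\IndCoh$: the comparison functor $\IndCoh \to \QCoh$ is the identity on $\Coh$ and
is compatible with automorphisms, with $f_*$, and with restriction to opens.}
They induce the colimit-preserving functors
\[
  \Pot(Z) \xrightarrow{\;i_*\;} \Pot(X) \xrightarrow{\;j^!\;} \Pot(U),
  \qquad i_*\theta \simeq \theta f_*, \quad j^!\theta \simeq \theta h^*.
\]

\begin{defn}
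$\Pot_Z(X) \subset \Pot(X)$ is the kernel of $j^!$.
\end{defn}

Since $h^*f_* \simeq 0$ by base change, $i_*$ takes values in $\Pot_Z(X)$.

\section{The ideal of the diagonal}
\label{sec:diagonal}

\subsection{Linear stacks}
For a connective $E \in \QCoh(Y)$, the associated \emph{linear stack} is
$\bbV_Y(E) := \Spec_Y \Sym(E)$. A lift of a map $t: T \to Y$ to $\bbV_Y(E)$ is the
same as a map $t^*E \to \calO_T$. If $S^1$ acts on $Y$, then relative $\Spec$
identifies equivariant affine $Y$-stacks with connective commutative algebras in
$\QCoh(Y)^{S^1}$. In particular, $\bbV_Y(E)$ is equivariant when $E$ is.

\begin{lem}[HKR]
\label{lem:hkr}
There is an equivalence $Z \times_{Z \times_X Z} Z \simeq \bbV_Z(\bbL_{Z/X}[1])$
over $Z$.
\end{lem}

\begin{proof}
We work with commutative algebras in $\QCoh(X)$. Put $A = i_*\calO_Z$, and regard
the cotangent complex $\bbL_{Z/X}$ as a connective $A$-module. The left-hand side
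is the relative spectrum of $A \otimes_{A \otimes A} A$, which is the tensor
$S^1 \otimes A$ of the algebra $A$ with the space $S^1$. For a commutative
$A$-algebra $R$, an $A$-algebra map $S^1 \otimes A \to R$ is therefore a lift of
$A \to R$ along the augmentation
\[
  R \otimes_k C^*(S^1;k) \longrightarrow R.
\]
In characteristic zero, $C^*(S^1;k)$ and the trivial square-zero extension
$k \oplus k[-1]$ are equivalent augmented algebras, since both are free on one
generator of degree $1$. So such a lift is a derivation $A \to R[-1]$, that is, an
$A$-module map $\bbL_{Z/X}[1] \to R$. These identifications are natural in $R$,
whence $S^1 \otimes A \simeq \Sym_A(\bbL_{Z/X}[1])$.
\end{proof}

\begin{lem}
\label{lem:linear}
For connective $E \in \QCoh(Z)$, there is an $S^1$-equivariant equivalence
\[
  \calL\bbV_Z(E) \simeq \bbV_{\calL Z}(\ind \ev^*E)
\]
over $\calL Z$.
\end{lem}

\begin{proof}
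The right-hand side is defined by Lemma \ref{lem:ind}, and the left-hand side is
affine over $\calL Z$ by Lemma \ref{lem:loops}. For any equivariant affine map
$t: T \to \calL Z$, the adjunctions \eqref{eq:coinduction}, $(t^*,t_*)$ and
$(\ind,\oblv)$ give natural equivalences
\begin{align*}
  \Map^{S^1}_{/\calL Z}\bigl(T, \calL\bbV_Z(E)\bigr)
    &\simeq \Map_{/Z}\bigl(T, \bbV_Z(E)\bigr) \\
    &\simeq \Map_{\QCoh(\calL Z)}(\ev^*E, \oblv t_*\calO_T) \\
    &\simeq \Map_{\QCoh(\calL Z)^{S^1}}(\ind \ev^*E, t_*\calO_T) \\
    &\simeq \Map^{S^1}_{/\calL Z}\bigl(T, \bbV_{\calL Z}(\ind \ev^*E)\bigr).
\end{align*}
Now apply the Yoneda lemma.
\end{proof}

\subsection{The action of $u$}
Let $P := \calL Z \times_{\calL X} \calL Z$, with projections $p, q: P \to \calL Z$
and diagonal $\delta: \calL Z \to P$. These three maps are affine and equivariant.
Define
\[
  J := \fib(\calO_P \to \delta_*\calO_{\calL Z}) \in \QCoh(P)^{S^1}.
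\]

\begin{prop}
\label{prop:key}
The complex $J$ lies in degrees $\le -1$, and $u$ kills $\delta^*J$.
\end{prop}

\begin{proof}
Locally on $\calL X$, the closed immersion $f$ is given by a ring map $A \to B$
that is surjective on $H^0$, and $J$ is the fiber of the multiplication
$B \otimes_A B \to B$. This map is an isomorphism on $H^0$. It has a section, so it
is also surjective on $H^{-1}$. This proves the first claim.

Put $E := \ind \ev^*\bbL_{Z/X}[1]$. Since $\calL$ preserves fiber products,
Lemmas \ref{lem:hkr} and \ref{lem:linear} give equivariant equivalences over
$\calL Z$,
\[
  \calL Z \times_P \calL Z \simeq \calL(Z \times_{Z \times_X Z} Z)
  \simeq \bbV_{\calL Z}(E).
\]
By base change, this says that $\delta^*\delta_*\calO_{\calL Z} \simeq \Sym(E)$ as
commutative algebras in $\QCoh(\calL Z)^{S^1}$. The fiber of the unit map of this
algebra is $\delta^*J$, so
\[
  \delta^*J[1] \simeq \bigoplus_{n \ge 1} \Sym^n(E).
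\]
By Lemma \ref{lem:ind}, $u$ kills $E$, and hence $E^{\otimes n}$ for $n \ge 1$. In
characteristic zero $\Sym^n(E)$ is a retract of $E^{\otimes n}$, so $u$ kills every
summand.
\end{proof}

\section{Kashiwara's Lemma}
\label{sec:kashiwara}

\subsection{Full faithfulness}

\begin{prop}
\label{prop:ff}
The functor $i_*: \Pot(Z) \to \Pot(X)$ is fully faithful.
\end{prop}

\begin{proof}
Since $i_*$ preserves colimits and compact objects, we may check this on compact
generators. By \eqref{eq:tate}, we must show that for
$F, G \in \Coh(\calL Z)^{S^1}$, the map
\begin{equation}
\label{eq:homs}
  \Hom^{S^1}(F,G) \longrightarrow \Hom^{S^1}(f_*F, f_*G)
  \simeq \Hom^{S^1}(f^*f_*F, G)
\end{equation}
becomes an equivalence after inverting $u$.

The map $J \to \calO_P$ gives a tower $\cdots \to K_2 \to K_1 \to K_0$ in
$\QCoh(\calL Z)^{S^1}$, with
\[
  K_n := q_*(J^{\otimes n} \otimes p^*F).
\]
By the projection formula and the identities $p\delta \simeq q\delta \simeq \id$,
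\begin{equation}
\label{eq:layers}
  \cofib(K_{n+1} \to K_n)
  \simeq q_*(J^{\otimes n} \otimes p^*F \otimes \delta_*\calO_{\calL Z})
  \simeq (\delta^*J)^{\otimes n} \otimes F.
\end{equation}
Base change identifies $K_0$ with $f^*f_*F$, and the map $K_0 \to F$ given by
\eqref{eq:layers} with the counit.\footnote{The composite
$f^*f_* \to q_*p^* \to q_*\delta_*\delta^*p^* \simeq \id$ is the base change map of
the square $f \circ \id = f \circ \id$, which is the counit. Locally it is the
action map $B \otimes_A F \to F$.}
The cofiber of \eqref{eq:homs} is therefore $\Hom^{S^1}(K_1,G)$. Let $H_n$ be the
graded $k[u]$-module $H^*\Hom^{S^1}(K_n,G)$. It remains to show that each
homogeneous element $\xi \in H_1$ is annihilated by a power of $u$.

Consider the restriction maps $H_1 \to H_2 \to \cdots$.
Proposition \ref{prop:key} has two consequences.
\begin{enumerate}
\item For $n \ge 1$, the class $u$ kills the object \eqref{eq:layers}. By the long
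exact sequence, $u$ annihilates the kernel of $H_n \to H_{n+1}$.
\item If $F$ lies in degrees $\le a$, then $K_n$ lies in degrees $\le a-n$, since
$q_*$ is $t$-exact. If $G$ lies in degrees $\ge b$, it follows that $H_n$ vanishes
in degrees $< n+b-a$.
\end{enumerate}
By (2), $\xi$ maps to zero in $H_{n+1}$ for some $n$. Applying (1) repeatedly,
$u\xi$ maps to zero in $H_n$, then $u^2\xi$ maps to zero in $H_{n-1}$, and
finally $u^n\xi = 0$ in $H_1$.
\end{proof}

\subsection{Essential surjectivity}
\label{ssec:surj}
Let $\scrS \subset \Coh(\calL X)^{S^1}$ be the smallest full stable subcategory
that contains $f_*N$ for all $N \in \Coh(\calL Z)^{S^1}$.

\begin{lem}
\label{lem:factor}
Let $M \in \QCoh(\calL X)^{S^1}$ be bounded below, with $h^*M \simeq 0$. Then every
map $F \to M$ with $F \in \Coh(\calL X)^{S^1}$ factors through an object of $\scrS$.
\end{lem}

\begin{proof}
Call an object $M$ \emph{good} if it satisfies the conclusion. Equivalently, every
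map $F \to M$ with $F$ coherent becomes null after precomposition with some map
$F' \to F$ whose cofiber lies in $\scrS$. Such an $F'$ is again coherent.

Good objects are closed under shifts, and also under extensions. Indeed, let
$M' \to M \to M''$ be a fiber sequence with $M'$ and $M''$ good, and let $F \to M$
be given. Choose $F' \to F$ as above for the composite $F \to M''$. Then $F' \to M$
lifts to $M'$; choose $F'' \to F'$ as above for the lift. The map $F'' \to M$ is
null, and the cofiber of $F'' \to F$ is an extension of two objects of $\scrS$.

Now let $M$ be as in the statement. A map to $M$ from a coherent complex factors
through a truncation $\tau^{\le a}M$. This truncation is bounded, and its
cohomology sheaves vanish on $\calL U$. So we may assume that $M$ lies in the
heart, and then, by Lemma \ref{lem:heart}(2), that $M$ is coherent. In that case
$M$ is annihilated by a power of the classical ideal $I$ of $(\calL Z)^{\cl}$ in
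$(\calL X)^{\cl}$. By Lemma \ref{lem:heart}(1), the finite filtration
$M \supset IM \supset I^2M \supset \cdots$ is equivariant, and its graded pieces are
pushforwards of equivariant coherent sheaves on $\calL Z$. Thus $M$ itself lies
in $\scrS$, and so is good.
\end{proof}

\begin{prop}
\label{prop:gen}
Let $M \in \Pot_Z(X)$. If $\Hom(i_*N, M) \simeq 0$ for all $N \in \Pot(Z)$, then
$M \simeq 0$.
\end{prop}

\begin{proof}
The hypothesis implies that $\Hom(\theta C, M) \simeq 0$ for all $C \in \scrS$. So
it suffices to show that every map $\alpha: \theta F \to M$ from a compact generator
factors through such a $\theta C$.

Write $M$ as a filtered colimit of compact objects $M_\lambda$, and lift $\alpha$ to
$\alpha_\lambda: \theta F \to M_\lambda$. The object $j^!\theta F$ is compact and
$\colim j^!M_\lambda \simeq j^!M \simeq 0$, so after increasing $\lambda$ we have
$j^!\alpha_\lambda \simeq 0$. As $M_\lambda$ is a retract of some $\theta G$, the map
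$\alpha$ factors through a map $\beta: \theta F \to \theta G$ with
$j^!\beta \simeq 0$. By \eqref{eq:tate} for $X$, we can write
$\beta = u^{-n}\theta(\varphi)$ with $\varphi: F \to G[2n]$. By \eqref{eq:tate} for
$U$, we have $h^*\varphi \simeq 0$ in $\Coh(\calL U)^{S^1}$ after increasing $n$.

By adjunction, $\varphi$ now lifts to $\fib(G \to h_*h^*G)[2n]$. This object is
bounded below, and it vanishes on $\calL U$ because $h^*h_* \simeq \id$. By
Lemma \ref{lem:factor}, $\varphi$ factors through some $C \in \scrS$. Hence
$\alpha$ factors through $\theta C$.
\end{proof}

\subsection{The main theorem}

\begin{thm}
\label{thm:main}
Let $X$ be an algebraic stack that is almost of finite type and has affine
diagonal, and let $i: Z \hook X$ be an almost finitely presented closed immersion.
Then
\[
  i_*: \Pot(Z) \longrightarrow \Pot_Z(X)
\]
is an equivalence.
\end{thm}

\begin{proof}
The functor $i_*: \Pot(Z) \to \Pot(X)$ preserves colimits, so it has a right
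adjoint $i^!$, and it is fully faithful by Proposition \ref{prop:ff}. For
$M \in \Pot_Z(X)$, the cofiber of the counit $i_*i^!M \to M$ lies in $\Pot_Z(X)$,
and full faithfulness implies that $i^!$ sends it to zero. By
Proposition \ref{prop:gen} this cofiber vanishes, so $M \simeq i_*i^!M$.
\end{proof}

\end{document}
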